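# Sharp constants in the weighted CLR inequality for the Aharonov–Bohm operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Laptev and Read proved a weighted Cwikel–Lieb–Rozenblum inequality for the Aharonov–Bohm operator and found the order of magnitude of its best constant. We determine this constant exactly, for arbitrary potentials, in an explicit range of parameters. The range contains all small fluxes for each weight, and all large weight exponents for each flux. We also improve their upper bound for all parameters and find the asymptotics of the best constant as the weight disappears. The method also gives a sharp weighted CLR inequality in $\mathbb R^3$.

## 1. Introduction

Let $D_\Phi=-i\nabla+\Phi|x|^{-2}(x_2,-x_1)$ on $\mathbb R^2$, where $\Phi\notin\mathbb Z$, and let $d=\operatorname{dist}(\Phi,\mathbb Z)\in(0,\frac12]$. Write $N(\cdot)$ for the number of negative eigenvalues. For $\alpha>0$, let $C_{\Phi,\alpha}$ be the best constant in
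$$N(D_\Phi^2-V)\le C_{\Phi,\alpha}\int_{\mathbb R^2}V_+^{1+\alpha/2}|x|^\alpha\,dx .\tag{1}$$
The operator is defined by its quadratic form, with core $C_c^\infty(\mathbb R^2\setminus\{0\})$. Throughout,
$$p=1+\frac\alpha2,\qquad \varepsilon=\frac1{p-1}=\frac2\alpha,\qquad r=\frac p{p-1}=1+\varepsilon,$$
$$\beta_p=\int_{-1}^1(1-x^2)^{p-1}dx=\frac{2^{2p-1}\Gamma(p)^2}{\Gamma(2p)},\qquad c_p=\frac{(p-1)^{p-1}}{p^p},\qquad L_p=\frac{c_p}{\beta_p}.$$
The number $L_p$ is Keller's one-bound-state constant on the line [Ke]. In particular $L_2=3/16$.

### Previous results

Frank, Laptev and Read [FLR] proved (1), showed that $C_{\Phi,\alpha}\asymp_\alpha d^{-1-\alpha}$, and obtained
$$C_{\Phi,\alpha}\le F_{\Phi,\alpha}:=\frac1{2\pi(2p-1)\beta_p}\sum_{n\in\mathbb Z}|n-\Phi|^{-1-\alpha}.\tag{2}$$
To my knowledge, (2) is the best bound so far, and $C_{\Phi,\alpha}$ was not known for any pair $(\Phi,\alpha)$. The magnetic eigenvalue bounds of [BEL, Ko, BK] involve other functionals of $V$.

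Sharp constants are known in several neighbouring problems.

- The optimal condition for the absence of a *first* eigenvalue is a magnetic Hardy–Sobolev inequality. Bonheure, Dolbeault, Esteban, Laptev and Loss [BDELL] found its constant in a range of fluxes, and proved symmetry breaking in another range.
- For *radial* potentials, Glaser, Grosse and Martin [GGM] reduced eigenvalue counting to one-dimensional Lieb–Thirring inequalities.
- The sharp one-dimensional Lieb–Thirring constants are now known, also for matrix potentials [LW, RS, OA]. Applied directly to (1), with the angle as an internal variable, they give a bound of order $\lambda^{p+1/2}$ for the potential $\lambda V$ as $\lambda\to\infty$. Inequality (1) requires order $\lambda^p$.

### New results

Put
$$C^*_{\Phi,\alpha}=\frac{L_p}{2\pi}\,d^{-1-\alpha}.$$

**Theorem 1.**

- **(a)** If $\alpha>0$ and $d\le\dfrac{\alpha}{2\alpha+6}$, then $C_{\Phi,\alpha}=C^*_{\Phi,\alpha}$.
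- **(b)** If $\alpha\ge2$ and $d\le\frac13$, then $C_{\Phi,\alpha}=C^*_{\Phi,\alpha}$.
- **(c)** If $\alpha\ge2$ and $d=\frac12$, then $C_{\Phi,\alpha}=2C^*_{\Phi,\alpha}$.
- **(d)** If $d>\dfrac{\alpha}{2\alpha+1}$, then $C_{\Phi,\alpha}>C^*_{\Phi,\alpha}$.

In (a)–(c) the constant is approached by $\lambda V_*$ as $\lambda\downarrow1$, where
$$V_*(x)=r d^2|x|^{-2}\cosh^{-2}(\varepsilon d\log|x|).$$
By (d), the condition in (a) has the correct form as $\alpha\to0$ and as $\alpha\to\infty$. For $\alpha=2$ the sharp inequality is
$$N(D_\Phi^2-V)\le\frac{3}{32\pi d^3}\int_{\mathbb R^2}V_+^2|x|^2\,dx\qquad(d\le\tfrac13).$$
It fails for $d>\frac25$, and at $d=\frac12$ the sharp constant is $\frac3{2\pi}$.

Outside cases (a)–(c) the exact value remains open. The next result applies to all fluxes.

**Theorem 2.** For all $\Phi\notin\mathbb Z$ and $\alpha>0$,
$$C_{\Phi,\alpha}\le\frac{L_p}{2\pi}\sum_{n\in\mathbb Z}|n-\Phi|^{-1-\alpha}=(2p-1)c_p\,F_{\Phi,\alpha}.\tag{3}$$
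Moreover, for each $\Phi\notin\mathbb Z$,
$$\lim_{\alpha\to0}\alpha\,C_{\Phi,\alpha}=\frac1{2\pi e}.\tag{4}$$

The factor $(2p-1)c_p$ decreases strictly from $1$ to $2/e$ on $(1,\infty)$, since its logarithmic derivative is $\frac2{2p-1}-\log\frac p{p-1}<0$. So (3) always improves (2). For comparison with (4), $\alpha F_{\Phi,\alpha}\to\frac1{2\pi}$. It is shown in [FLR] that the best constant in the weak-type version of (1) is at least $F_{\Phi,\alpha}$. Hence the strong and weak constants are never equal.

**Theorem 3.** For $p\ge2$ and any potential on $\mathbb R^3$ for which the right side is finite,
$$N(-\Delta-V)\le\frac{(p-1)^{p-1}\Gamma(2p)}{4\pi p^p\,\Gamma(p)^2}\int_{\mathbb R^3}V_+^p|x|^{2p-3}dx,$$
and the constant is sharp.

This is the constant that Glaser, Martin, Grosse and Thirring [GMGT] found for the absence of a first eigenvalue.

### Method

We count conjugate points with a matrix Riccati equation. This reduces the problem to an inequality for operators $0\le T\le1$ on the circle. The reduction contains an operator $B$ that we may choose freely. This freedom and the constraint $T\le1$ allow us to remove the contribution of the higher angular modes.

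Matrix Riccati equations were used for Lieb–Thirring inequalities by Benguria and Loss [BL]. The integral $\beta_p$, taken along a path of matrices, is also central in [OA]. Treating transverse variables as a matrix index follows Laptev and Weidl [LW]. We also use Rumin's frequency splitting [Ru] and a convexity argument in the spirit of Rothaus [Ro].

## 2. Reduction to an inequality for densities

### The cylinder

Let $M$ be $\mathbb S^1$ or $\mathbb S^2$, with normalized measure $\sigma$. Let $(e_k)$ be an orthonormal system of continuous functions on $M$, not necessarily complete. Let $Ae_k=a_ke_k$ with $a_k>0$. For finite sums $u=\sum u_k(t)e_k$ with $u_k\in C_c^\infty(\mathbb R)$, put
$$\mathcal Q[u]=\sum_k\int_{\mathbb R}\big(|u_k'|^2+a_k^2|u_k|^2\big)dt .$$
For $0\le W\in L^p(\mathbb R\times M)$, let $N_A(W)$ be the supremum of the dimensions of spaces of such sums on which $\mathcal Q[u]-\iint W|u|^2$ is negative definite. We study the inequality
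$$N_A(W)\le\Lambda L_p\iint W^p\,dt\,d\sigma.\tag{5}$$
On a fixed finite-dimensional space, negative definiteness survives small $L^p$ changes of $W$. So it suffices to prove (5) for continuous $W$ with compact support.

In (1) we may assume $V\ge0$. Set
$$h=1/d,\qquad t=d\log|x|,\qquad W=h^2|x|^2V.$$
After a gauge transformation and, if necessary, complex conjugation, we have $N(D_\Phi^2-V)=N_A(W)$ with
$$e_n=e^{in\theta},\qquad a_n=|1+hn|\quad(n\in\mathbb Z).\tag{6}$$
Also $\iint W^p=(2\pi)^{-1}d^{-1-\alpha}\int V^p|x|^\alpha dx$. Therefore **$C_{\Phi,\alpha}/C^*_{\Phi,\alpha}$ is the best $\Lambda$ in (5) for the system (6).**

In $\mathbb R^3$, multiply wave functions by $|x|^{1/2}$ and set $t=\frac12\log|x|$ and $W=4|x|^2V$. Then $A=2\ell+1$ on spherical harmonics of degree $\ell$, and
$$\iint W^p=\frac{2^{2p-1}}{4\pi}\int V^p|x|^{2p-3}dx.$$
Theorem 3 says that the best $\Lambda$ for this system is $1$.

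The functions $\psi=\cosh^{-1/\varepsilon}(\varepsilon t)$ and $W_*=r\cosh^{-2}(\varepsilon t)=r\psi^{2r-2}$ satisfy
$$-\psi''+\psi=W_*\psi,\qquad \int_{\mathbb R} W_*^p\,dt=\frac{r^p\beta_p}{\varepsilon}=\frac1{L_p}.\tag{7}$$
Testing (5) with $\lambda W_*$ and letting $\lambda\downarrow1$ gives $\Lambda\ge\#\{k:a_k=1\}$. This proves the lower bounds in Theorem 1(a)–(c) and in Theorem 3.

### A counting lemma

**Lemma 4.** Let $B>0$ be a Hermitian matrix and $U$ a continuous Hermitian matrix function on $[t_0,t_1]$. The number $N$ of negative Dirichlet eigenvalues of $-\partial_t^2+B^2-U$ satisfies
$$\beta_pN\le\int_{t_0}^{t_1}\max_{0\le T\le1}\operatorname{tr}\big(TB^{-1/2}U(t)B^{-1/2}-BT^r\big)\,dt .$$

*Proof.* By uniform approximation from above we may take $U$ smooth. Let $Y$ be the matrix solution of
$$Y''=(B^2-U)Y,\qquad Y(t_0)=0,\qquad Y'(t_0)=1.$$
Then $Y^*Y'$ is Hermitian and $\ker Y\cap\ker Y'=\{0\}$. The Morse index theorem [Mi, §15] says that $Y$ is singular at only finitely many points and that
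$$N=\sum_{t_0<s<t_1}\dim\ker Y(s).$$
(The Hermitian case follows from the real one by separating real and imaginary parts.)

Where $Y$ is invertible, the matrix $X=-B^{-1/2}Y'Y^{-1}B^{-1/2}$ is Hermitian and satisfies
$$X'=XBX-B+\widetilde U,\qquad \widetilde U=B^{-1/2}UB^{-1/2}.$$
Put
$$\phi(x)=\int_{-\infty}^x(1-y^2)_+^{p-1}dy,\qquad \Psi=\operatorname{tr}\phi(X)\ge0,\qquad T=\phi'(X).$$
Then $0\le T\le1$, $T$ commutes with $X$, and $T(1-X^2)=T^r$. Hence
$$\Psi'=\operatorname{tr}TX'=\operatorname{tr}(T\widetilde U-BT^r).\tag{8}$$

Now let $k=\dim\ker Y(s)>0$. The matrix $Y'+iBY$ is invertible. Indeed, if $Y'v=-iBYv$, the real number $\langle Yv,Y'v\rangle$ is purely imaginary, which forces $Yv=Y'v=0$. So the polynomial $\det(Y'(s)+\lambda BY(s))$ is nonzero for some real $\lambda$. For this $\lambda$,
$$Z=(\lambda-X)^{-1}=B^{1/2}Y(Y'+\lambda BY)^{-1}B^{1/2}$$
extends smoothly across $s$ as a Hermitian matrix, with $\dim\ker Z(s)=k$. Its derivative is
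$$Z'=ZX'Z=(\lambda Z-1)B(\lambda Z-1)+Z(\widetilde U-B)Z.$$
Thus $\langle v,Z'(s)v\rangle=\langle v,Bv\rangle>0$ for $0\ne v\in\ker Z(s)$, and exactly $k$ eigenvalues of $Z$ cross zero, all upwards.

The corresponding eigenvalues of $X$ tend to $+\infty$ as $t\uparrow s$ and to $-\infty$ as $t\downarrow s$. The others are continuous at $s$. Hence $\Psi$ jumps by $-k\beta_p$ at $s$. The same argument at $t_0$ gives $\Psi(t_0+)=0$. Since $\Psi\ge0$, we obtain $\beta_pN\le\int\Psi'\,dt$, and (8) finishes the proof. ∎

### Densities

Choose numbers $b_k>0$ and put $Be_k=b_ke_k$. Call $T$ *admissible* if $0\le T\le1$ and $T$ is supported on the span $\mathcal H$ of finitely many $e_k$. For such $T$ define
$$G=B^{-1/2}TB^{-1/2},\qquad \rho(\omega)=\sum_{j,k}G_{jk}e_j(\omega)\overline{e_k(\omega)},$$
$$E(T)=\operatorname{tr}BT^r+\operatorname{tr}(A^2-B^2)G.$$
With $\delta_\omega=\sum_{e_k\in\mathcal H}\overline{e_k(\omega)}\,e_k$, we have
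$$\rho(\omega)=|G^{1/2}\delta_\omega|^2,\qquad \int g(\omega)\delta_\omega\,d\sigma=g\quad(g\in\mathcal H).$$
We enlarge $\mathcal H$ whenever convenient.

**Proposition 5.** Suppose that, for some choice of $B$, every admissible $T$ satisfies
$$\int\rho^r\,d\sigma\le\Lambda^{r-1}E(T).\tag{9}$$
Then (5) holds.

*Proof.* A finite-dimensional space of trial functions lies in $C_c^\infty((t_0,t_1);\mathcal H)$ for some interval and some $\mathcal H$. Apply Lemma 4 with $U(t)$ equal to the compression of $W(t,\cdot)-(A^2-B^2)$ to $\mathcal H$. The expression to be maximized is $\int W\rho\,d\sigma-E(T)$. By Young's inequality,
$$W\rho\le\Lambda^{1-r}\rho^r+\Lambda c_pW^p.$$
So by (9) the maximum is at most $\Lambda c_p\int W^pd\sigma$. ∎

## 3. Three tools, and the proof of Theorem 2

**Lemma 6.** Let $\Lambda_B=\sup_\omega\sum_kb_k^{1-2p}|e_k(\omega)|^2$. Then every admissible $T$ satisfies
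$$\int\rho^rd\sigma\le\Lambda_B^{r-1}\operatorname{tr}BT^r.$$

*Proof.* We use the Lieb–Thirring trace inequality [LT]: $\operatorname{tr}(CDC)^q\le\operatorname{tr}C^qD^qC^q$ for $C,D\ge0$ and $q\ge1$. Let $w\ge0$ be a bounded function on $M$. Let $C$ equal $B^{-1+1/(2p)}$ on $\mathcal H$ and $0$ on $\mathcal H^\perp$. Hölder's inequality for traces and the trace inequality give
$$\int w\rho\,d\sigma=\operatorname{tr}\big(B^{\frac1{2r}}TB^{\frac1{2r}}\,CwC\big)\le(\operatorname{tr}BT^r)^{1/r}(\operatorname{tr}C^pw^pC^p)^{1/p}\le(\operatorname{tr}BT^r)^{1/r}\Lambda_B^{1/p}\|w\|_p.$$
Take $w=\rho^{r-1}$. ∎

**Lemma 7 (Rumin's splitting).** For the system (6) and any finite $I\subset\mathbb Z$,
$$\sum_{n\notin I}G_{nn}\ge\int\Big(\sqrt\rho-\Big(\sum_{n\in I}b_n^{-1}\Big)^{1/2}\Big)_+^2d\sigma .$$

*Proof.* Let $\Pi$ project onto the modes in $I$. Since $G\le B^{-1}$, we have $|G^{1/2}\Pi\delta_\omega|^2\le\sum_{n\in I}b_n^{-1}$. The left side of the claim equals $\int|G^{1/2}(1-\Pi)\delta_\omega|^2d\sigma$. Apply the triangle inequality. ∎

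**Lemma 8.** Let $f\in C^1[0,\infty)$ be piecewise $C^2$, with $f'(0)=0$ and $f''\le2\tau$. Then every square-integrable random vector $z$ satisfies
$$\mathbb Ef(|z|)\le f(|\mathbb Ez|)+\tau\big(\mathbb E|z|^2-|\mathbb Ez|^2\big).$$

*Proof.* The function $\tau x^2-f(x)$ is convex and nondecreasing, so $z\mapsto\tau|z|^2-f(|z|)$ is convex. Apply Jensen's inequality. ∎

**Proof of (3).** Take $B=A$ in Lemma 6 and Proposition 5. This gives (5) with $\Lambda=\sum_n|1+hn|^{1-2p}$, which is (3). ∎

The same argument applies to $e_n=\sqrt2\sin n(\theta-\frac\pi4)$ and $a_n=n$ for $n\ge1$. It improves the constant of [FLR] for antisymmetric functions by the same factor $(2p-1)c_p$, to $\pi^{-1}L_p\zeta(1+\alpha)$.

**Proof of (4).** Fix $0<\vartheta<1$ and take $B=\vartheta A$. The function $K(\tau)=\sum_{a_n^2\le\tau}b_n^{-1}$ vanishes for $\tau<1$ and equals $(\vartheta h)^{-1}\log\tau+O(1)$ for $\tau\ge1$. By Lemma 7,
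$$E(T)\ge(1-\vartheta^2)\operatorname{tr}A^2G\ge(1-\vartheta^2)\int_M\int_0^\infty\big(\sqrt\rho-\sqrt{K(\tau)}\big)_+^2d\tau\,d\sigma\ge c\int_M\rho\,e^{\vartheta^2h\rho}d\sigma ,$$
where $c>0$ depends only on $\vartheta$ and $h$. In the last step we used the range $\tau<1$ for bounded $\rho$. For large $\rho$ we used the range $\tau\le e^{\vartheta^2h\rho}$, on which $K(\tau)\le\vartheta\rho+O(1)$.

Since $y^\varepsilon\le(\varepsilon/e)^\varepsilon e^y$, inequality (9) holds with $\Lambda=c^{-1/\varepsilon}\varepsilon/(e\vartheta^2h)$. As $\alpha\to0$ we have $L_p\to\frac12$, so
$$\limsup_{\alpha\to0}\alpha C_{\Phi,\alpha}\le(2\pi e\vartheta^2)^{-1}.$$
Now let $\vartheta\to1$.

For the lower bound, gauge away the vector potential in the unit disc centred at $x_0=(2,0)$. Moser's function $\min\{\ell,(-\log|x-x_0|)_+\}$ has Dirichlet energy $2\pi\ell$. So the potential $v\mathbf 1_{\{|x-x_0|<e^{-\ell}\}}$ produces a negative eigenvalue whenever $v>2e^{2\ell}/\ell$. With $\ell=1/\alpha$, inequality (1) gives
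$$1\le C_{\Phi,\alpha}\,2\pi e\,\alpha\,3^\alpha(2\alpha)^{\alpha/2}.$$
This proves (4). ∎

## 4. Proof of Theorem 1(a) for $\alpha\le2$, and of Theorem 1(c)

**Lemma 9.** For the system (6), partition $\mathbb Z$ into nonempty finite sets $I_0,I_1,\dots$, and let $\nu=|I_0|$. Suppose that $a_n=b_n=1$ on $I_0$ and that $a_n^2-b_n^2\ge\tau_j$ on $I_j$, where $0=\tau_0\le\tau_1\le\cdots$. Put
$$K_j=\frac1\nu\sum_{n\in I_0\cup\dots\cup I_j}b_n^{-1},$$
$$\Delta(x)=1+2r(x-1)+\sum_{j\ge0}(\tau_{j+1}-\tau_j)\big(x-\sqrt{K_j}\big)_+^2-x^{2r}.$$
If $\Delta\ge0$ on $[1,\infty)$, then (9) holds with $\Lambda=\nu$.

*Proof.* We have $K_0=1<K_1$ and $\Delta(1)=\Delta'(1)=0$. So the hypothesis forces $\tau_1\ge r(2r-1)$. Define
$$f(x)=x^{2r}\quad(0\le x\le1),\qquad f(x)=1+2r(x-1)+\tau_1(x-1)^2\quad(x\ge1).$$
Then $f$ satisfies the assumptions of Lemma 8 with $\tau=\tau_1$. Also $s\mapsto f(\sqrt s)$ is convex, because its derivative is $rs^{r-1}$ for $s\le1$ and $\tau_1-(\tau_1-r)s^{-1/2}$ for $s\ge1$.

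Choose an orthonormal basis $g_1,\dots,g_\nu$ of $\operatorname{span}\{e_n:n\in I_0\}$ such that $\langle g_i,Tg_j\rangle=m_i\delta_{ij}$. Then $\sum_i|g_i(\omega)|^2=\nu$, and the vectors $G^{1/2}g_i$ are mutually orthogonal with squared norms $m_i$. Choose mutually orthogonal projections $\pi_i$ on $\mathcal H$ with $\sum\pi_i=1$ and $\pi_iG^{1/2}g_i=G^{1/2}g_i$. For almost every $\omega$, put
$$z_i(\omega)=\pi_iG^{1/2}\delta_\omega\big/\overline{g_i(\omega)}.$$
Then $\rho=\sum_i|g_i|^2|z_i|^2$. The mean of $z_i$ for the probability measure $|g_i|^2d\sigma$ is $G^{1/2}g_i$. Convexity of $f(\sqrt s)$, followed by Lemma 8, gives
$$\nu\int f\big(\sqrt{\rho/\nu}\big)d\sigma\le\sum_i\int f(|z_i|)|g_i|^2d\sigma\le\sum_im_i^r+\tau_1\sum_{n\notin I_0}G_{nn}.\tag{10}$$
By Jensen's inequality, $\sum m_i^r\le\sum\langle g_i,T^rg_i\rangle\le\operatorname{tr}BT^r$.

The hypothesis gives, for all $x\ge0$,
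$$x^{2r}\le f(x)+\sum_{j\ge1}(\tau_{j+1}-\tau_j)\big(x-\sqrt{K_j}\big)_+^2.$$
Insert $x=\sqrt{\rho/\nu}$, integrate, and use (10) and Lemma 7:
$$\nu^{1-r}\int\rho^rd\sigma\le\operatorname{tr}BT^r+\sum_{j\ge0}(\tau_{j+1}-\tau_j)\sum_{n\notin I_0\cup\dots\cup I_j}G_{nn}\le E(T).\qquad∎$$

**Proof of Theorem 1(a) for $\alpha\le2$.** Here $r\ge2$, and the assumption on $d$ reads $h\ge3r-1$. Take $I_0=\{0\}$ and $b_0=1$. For $j\ge1$ take $I_j=\{\pm j\}$ and $b_{\pm j}=2(r-1)j$. Since $a_{\pm j}\ge(3r-2)j$,
$$a_{\pm j}^2-b_{\pm j}^2\ge r(5r-4)j^2\ge2r(2r-1)j^2=:\tau_j .$$
Moreover $K_j=1+\frac1{r-1}\sum_{i=1}^j\frac1i$. Thus $K_j\to\infty$, and $K_j^{r-1}\le ej$ for $j\ge1$.

On the interval $(\sqrt{K_{j-1}},\sqrt{K_j})$ we have
$$\Delta''(x)=2r(2r-1)\big(2j^2-x^{2r-2}\big).$$
This is positive for $j\ge2$. On the first interval, $\Delta''$ is concave and
$$\Delta''(1+)+\Delta''(x)\ge2r(2r-1)(3-e)>0,$$
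so the trapezoid inequality gives $\Delta'(x)\ge0$ there. Hence $\Delta'\ge0$, and so $\Delta\ge0$, on $[1,\infty)$. Lemma 9 and Proposition 5 give (5) with $\Lambda=1$. ∎

**Proof of Theorem 1(c).** Here $h=2$ and $r\le2$. Take $B=1$ and $I_j=\{j,-j-1\}$. Then $\nu=2$, $\tau_j=4j(j+1)$ and $K_j=j+1$. For $x\ge1$, the quantity $x^{2r}-2r(x-1)$ is nondecreasing in $r$. So it suffices to prove $\Delta\ge0$ for $r=2$.

On $[1,\sqrt2]$ we have $\Delta(x)=(x-1)^2(5-2x-x^2)\ge0$. With $\eta=3-2\sqrt2$, this formula gives $\Delta(\sqrt2)=\eta^2$ and $\Delta'(\sqrt2)=-4\eta$. For $j\ge2$ and $j<x^2<j+1$,
$$\Delta''(x)=8j(j+1)-12x^2\ge(j+1)(8j-12)\ge12.$$
Therefore $\Delta(\sqrt2+y)\ge\eta^2-4\eta y+6y^2\ge0$ for $y\ge0$. Lemma 9 and Proposition 5 give (5) with $\Lambda=2$. ∎

## 5. Proof of Theorem 1(a) for $\alpha\ge2$

Now $p\ge2$, $0<\varepsilon\le1$ and $h\ge2+3\varepsilon$. We split off the constant mode and show that the slack in its estimate pays for all the other modes. Put
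$$\kappa=r(1+3\varepsilon),\qquad \widetilde w=\kappa+(w-r)_+=\max(w,r)+3r\varepsilon,$$
$$D(w,m)=w^p-m^p-pm^{p-1}(w-m).$$

**Step 1: a scalar inequality.** We claim that for $w\ge0$ and $0\le m\le r$,
$$D(w,m)\ge\frac{pm^{p-1}(w-m)^2}{\widetilde w-w}+\frac{p(p-1)}6r^{p-2}(w-r)_+^2 .\tag{11}$$

Suppose first that $w\ge m$. Taylor's formula gives $D(w,m)\ge\frac{p(p-1)}2m^{p-2}(w-m)^2$. Since $\widetilde w-w\ge3r\varepsilon$, the first term on the right of (11) is at most $\frac23D(w,m)$. The second term vanishes unless $w>r$. In that case it is at most $\frac13D(w,r)\le\frac13D(w,m)$.

If $w<m$, the second term vanishes. Write $w=m(1-\varepsilon y)$ with $0<y\le1/\varepsilon$. Then
$$D(w,m)=p\varepsilon m^p\int_0^y\big(1-(1-\varepsilon s)^{1/\varepsilon}\big)ds\ge p\varepsilon m^p(y-1+e^{-y})\ge p\varepsilon m^p\frac{y^2}{2+y}.$$
The last step is the elementary inequality $(2+y)e^{-y}\ge2-y$. Since $\widetilde w-w\ge m\varepsilon(2+y)$, (11) follows.

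**Step 2: decoupling.** Let $W\ge0$ be continuous with compact support, and let $\widetilde W=\kappa+(W-r)_+$. Write $u=u_0(t)+v$ with $\int v\,d\sigma=0$. For fixed $t$ and any real $m$, we have $\int Wv\,d\sigma=\int(W-m)v\,d\sigma$. The Cauchy–Schwarz inequality therefore gives
$$\int W|u|^2d\sigma\le U(t)|u_0|^2+\int\widetilde W|v|^2d\sigma,$$
where
$$U(t)=\min_{m\in\mathbb R}\int\Big(W+\frac{(W-m)^2}{\widetilde W-W}\Big)d\sigma .$$
The function $U$ is continuous with compact support. Hence $N_A(W)\le N_0+N_1$. Here $N_0=N(-\partial_t^2+1-U)$, and $N_1$ is the negative index of $-\partial_t^2+A^2-\kappa-(W-r)_+$ on the modes $n\ne0$.

Apply the scalar case of Lemma 4 with $B=1$, writing $T=(m/r)^{p-1}$. This gives
$$N_0\le L_p\int\max_{0\le m\le r}\big(pm^{p-1}U(t)-(p-1)m^p\big)dt .$$
Bound $U(t)$ by using the same $m$ in its definition. Since $pm^{p-1}w-(p-1)m^p=w^p-D(w,m)$, inequality (11) yields
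$$N_0\le L_p\iint W^p-\frac1{6r\varepsilon\beta_p}\iint(W-r)_+^2 .$$

For $N_1$, use Lemma 6 and Proposition 5 with exponent $2$, and with $(A^2-\kappa)^{1/2}$ in place of both $A$ and $B$. Step 3 shows that $a_n^2>\kappa$ for $n\neq0$. We obtain
$$N_1\le\frac3{16}\,S\iint(W-r)_+^2,\qquad S=\sum_{n\ne0}(a_n^2-\kappa)^{-3/2}.$$
Now $\beta_p\le\int_{\mathbb R} e^{-x^2/\varepsilon}dx=\sqrt{\pi\varepsilon}$. So (5) holds with $\Lambda=1$ provided that
$$r\varepsilon^{3/2}S\le\frac8{9\sqrt\pi}=0.501\ldots\tag{12}$$

**Step 3: proof of (12).** We have
$$a_{-1}^2-\kappa\ge(1+3\varepsilon)^2-\kappa=2\varepsilon(1+3\varepsilon).$$
So the mode $n=-1$ contributes at most $2^{-3/2}<0.36$ to the left side of (12).

For the other modes, $a_1\ge3r$, and $a_n\ge(h-\frac12)|n|\ge\frac32r|n|$ when $|n|\ge2$. In all these cases $\kappa\le2r^2\le\frac29a_n^2$. Also $\varepsilon\le r^2/4$ and $r\le2$, so $r\varepsilon^{3/2}\le r^3/4$. These modes therefore contribute at most
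$$\frac14\Big(\frac97\Big)^{3/2}\Big(\frac1{27}+\frac{16}{27}\big(\zeta(3)-1\big)\Big)<0.06 .$$
This proves (12) and completes the proof of Theorem 1(a). ∎

## 6. Proofs of Theorem 1(b) and Theorem 3

In both cases $1<r\le2$, $e_0\equiv1$, $a_0=1$, and $a_k\ge2$ for $k\ne0$. Choose
$$b_0=1,\qquad b_k=\big(a_k^2-\tfrac52\big)^{1/2}\quad(k\ne0).$$
Write $m=T_{00}\in[0,1]$ and $q=\sum_{k\ne0}G_{kk}=\int(\rho-m)\,d\sigma$. Then $E(T)=\operatorname{tr}BT^r+\frac52q$.

**Lemma 10.** Suppose that every admissible $T$ satisfies
$$\int(\rho-m)^2d\sigma\le\operatorname{tr}BT^2-m^2.\tag{13}$$
Then (9) holds with $\Lambda=1$ for all $1<r\le2$.

*Proof.* From (13) and $m\le1$ we get
$$\int\rho^2d\sigma\le\operatorname{tr}BT^2+2q.\tag{14}$$
Let $\vartheta=r(r-1)/2$. Define $\chi(s)=s^r-\vartheta s^2$ on $[0,1]$, and extend $\chi$ by its tangent line for $s\ge1$. The function $s^r-\vartheta s^2$ is nonnegative and convex on $[0,1]$, and concave on $[1,\infty)$. Hence $s^r\le\vartheta s^2+\chi(s)$ for all $s\ge0$.

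Put $f(x)=\chi(x^2)$ and $\tau=r(2r-1)(2-r)$. For $s=x^2<1$, the inequality $s^{r-1}\le2-r+(r-1)s$ gives
$$\tfrac12f''(x)=r(2r-1)s^{r-1}-3r(r-1)s\le\tau .$$
For $x>1$ we have $\frac12f''=r(2-r)\le\tau$.

Apply Lemma 8 to $z=G^{1/2}\delta_\omega$, whose mean is $G^{1/2}e_0$. Using also the convexity and nonnegativity of $\chi$ on $[0,1]$, we get
$$\int\chi(\rho)\,d\sigma\le\chi(m)+\tau q\le\operatorname{tr}B\chi(T)+\tau q .$$
Adding $\vartheta$ times (14) gives
$$\int\rho^rd\sigma\le\operatorname{tr}BT^r+(\tau+2\vartheta)q.$$
Finally, $\tau+2\vartheta=r(-2r^2+6r-3)$, whose maximum on $[1,2]$ is $1+\sqrt2<\frac52$. ∎

It remains to verify (13). We use the identity
$$\operatorname{tr}BT^2-m^2=\sum_{(j,n)\ne(0,0)}\frac{|G_{jn}|^2}{w_{jn}},\qquad w_{jn}=\frac2{b_jb_n(b_j+b_n)}\le\frac{b_j^{-3}+b_n^{-3}}2 .\tag{15}$$

**Proof of Theorem 1(b).** The $k$-th Fourier coefficient of $\rho-m$ is the sum of $G_{jn}$ over the pairs $(j,n)\ne(0,0)$ with $j-n=k$. Let $S_k$ be the sum of $w_{jn}$ over the same pairs. By Parseval, Cauchy–Schwarz and (15), inequality (13) follows if $S_k\le1$ for every $k$.

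Since $h\ge3$, we have $b_{-1}\ge1.22$, $b_1\ge3.6$, and $b_n\ge2.3|n|$ for $|n|\ge2$. Hence
$$\sum_{n\ne0,-1}b_n^{-3}\le3.6^{-3}+2\cdot2.3^{-3}\big(\zeta(3)-1\big)<0.06,\qquad S_0=\sum_{n\ne0}b_n^{-3}<0.62 .$$

For $|k|\ge2$, each of the two pairs containing $0$ contributes at most $2/(4.6\cdot5.6)<0.08$. By the bound in (15), the remaining pairs contribute at most $S_0$. So $S_k<0.78$.

For $|k|=1$, we have
$$w_{0,-1}\le\frac2{1.22\cdot2.22}<0.74,\qquad w_{1,0}\le\frac2{3.6\cdot4.6}<0.13,$$
$$w_{-1,-2}\le\frac2{1.22\cdot4.6\cdot5.82}<0.07 .$$
The remaining pairs contain neither $0$ nor $-1$, so they contribute less than $0.06$. Thus $S_{\pm1}<1$. Lemma 10 and Proposition 5 finish the proof. ∎

**Proof of Theorem 3.** For $k\ne0$ we have $a_k\ge3$, so $b_k\ge\frac52$ and $b_k^2\ge\frac23a_k^2$. Write $\rho-m=\rho_1+\rho_2$. Here $\rho_1=2\operatorname{Re}\sum_{k\ne0}G_{k0}e_k$, and $\rho_2$ is the density belonging to the compression $T'$ of $T$ to $e_0^\perp$. By (15),
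$$\operatorname{tr}BT^2-m^2=E_1+E_2,\qquad E_1=\sum_{k\ne0}b_k(1+b_k)|G_{k0}|^2,\qquad E_2=\operatorname{tr}B(T')^2 .$$
First, $\|\rho_1\|_2^2\le4\sum_{k\ne0}|G_{k0}|^2\le\frac12E_1$. Second, Lemma 6 with exponent $2$ and the addition theorem for spherical harmonics give
$$\|\rho_2\|_2^2\le\Big(\frac32\Big)^{3/2}\sum_{\ell\ge1}(2\ell+1)^{-2}\,E_2=\Big(\frac32\Big)^{3/2}\Big(\frac{\pi^2}8-1\Big)E_2\le\frac12E_2 .$$
Hence $\|\rho-m\|_2^2\le2\|\rho_1\|_2^2+2\|\rho_2\|_2^2\le E_1+E_2$, which is (13). Lemma 10 and Proposition 5 give (5) with $\Lambda=1$. ∎

## 7. Proof of Theorem 1(d)

We use a second variation argument of the kind used in [BDELL]. The assumption reads $h<2+\varepsilon/2$, so
$$h^2<4+2\varepsilon+\varepsilon^2/4.\tag{16}$$

Suppose that (5) holds with $\Lambda=1$. Then $N_A(W)=0$ whenever $L_p\iint W^p<1$. By duality,
$$J[u]:=\mathcal Q[u]-L_p^{-1/p}\|u\|_{2r}^2\ge0\qquad\text{for all }u\in H^1(\mathbb R\times\mathbb S^1).$$
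By (7), $J[\psi]=0$ and $L_p^{-1/p}\|\psi\|_{2r}^{2-2r}=r$. For real $f,g\in H^1(\mathbb R)$, expansion in $s$ gives
$$J\big[\psi+s(f\cos\theta+ig\sin\theta)\big]=\tfrac12s^2R(f,g)+o(s^2),$$
where
$$R(f,g)=\int\Big(f'^2+g'^2+(1+h^2)(f^2+g^2)+4hfg-W_*\big((2r-1)f^2+g^2\big)\Big)dt .$$
It suffices to find $f,g$ with $R(f,g)<0$.

Suppose $\varepsilon\le6$. From (7) and $\psi'^2=(1-W_*/r)\psi^2$, we get $\int W_*\psi^2=\frac{2r}{2+\varepsilon}\int\psi^2$. Therefore, by (16),
$$R\Big(\psi,-\frac2h\psi\Big)=\Big(h^2-4-2\varepsilon-\frac{2\varepsilon^2}{2+\varepsilon}\Big)\int\psi^2\,dt<0 .$$

Suppose $\varepsilon>6$. The function $f=\psi^r$ satisfies $-f''-(2r-1)W_*f=-r^2f$. Again by (16),
$$R(f,0)=(h^2-2\varepsilon-\varepsilon^2)\int f^2\,dt<0 .$$

In both cases this contradicts $J\ge0$. So the best $\Lambda$ exceeds $1$. ∎
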